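\documentclass[a4paper,10pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{setup}{}[section]
\newtheorem{defn}[setup]{Definition}
\newtheorem{ex}[setup]{Example}
\newtheorem{rem}[setup]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[setup]{Theorem}
\newtheorem{prop}[setup]{Proposition}
\newtheorem{lem}[setup]{Lemma}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\f}{\mathfrak f}
\newcommand{\fa}{\mathfrak a}
\newcommand{\Hopf}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\Lf}{\mathbf L}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rk}{rk}
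\DeclareMathOperator{\spn}{span}

\title{Closed subgroups of character groups and of other nuclear Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The subgroup theorems of Cartan and Yamabe fail for Lie groups modelled on Hilbert space. We prove versions of them for the main classes of Lie groups modelled on nuclear spaces. In a nuclear Baker--Campbell--Hausdorff--Lie group whose bracket satisfies a standard estimate, a closed subgroup is a Lie subgroup if and only if it is locally connected. This covers loop groups, gauge groups and character groups of graded connected Hopf algebras with values in a nuclear algebra. In the character groups, the closed connected subgroups correspond bijectively to the closed Lie subalgebras. The proof rests on a dimension-free density theorem for groups generated by small elements.

Diffeomorphism groups need a different method. We show that an arcwise connected closed group of diffeomorphisms of a compact manifold is topologically generated by the flows it contains.
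\end{abstract}

\tableofcontents

\section*{Introduction and statement of results}
\addcontentsline{toc}{section}{Introduction and statement of results}

A Lie group structure is useful because it turns questions about subgroups into questions about subalgebras. In finite dimensions this rests on two theorems. By Cartan's theorem, every closed subgroup is a Lie subgroup. By Yamabe's theorem \cite{Ya,Go}, every arcwise connected subgroup is generated by one-parameter groups. In both, a topological hypothesis produces a differentiable structure.

Bogfjellmo, Dahmen and Schmeding \cite{BDS} showed that the characters of a graded connected Hopf algebra, with values in a commutative locally convex algebra, form an infinite-dimensional Lie group. Such groups occur in renormalisation and in numerical analysis. They also proved that the subgroups defined by Hopf ideals are Lie subgroups. One would like to know which other subgroups are.

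This leads to a basic difficulty of infinite-dimensional Lie theory. As Hofmann observed, the integer-valued functions form a closed contractible subgroup of $L^2[0,1]$ which contains no line (see \cite[Section IV.3]{Ne}). So no condition of connectedness suffices even in Hilbert space. The usual criteria for Lie subgroups therefore ask for more, such as local compactness, defining equations, or a description of the subgroup in an exponential chart (see \cite{Ne}, and \cite{GN} for the general theory).

Positive results are known for groups built from finite-dimensional ones, namely pro-Lie groups \cite{HM} and direct limits \cite{Gl05}. The result closest to ours is commutative: Banaszczyk and Grabowski \cite{BG} proved that closed connected subgroups of nuclear spaces are vector subspaces (see also \cite{Ba}). Most of the classical infinite-dimensional Lie groups are modelled on nuclear spaces. The purpose of this article is to prove subgroup theorems for these non-commutative groups.
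\medskip

We fix some terminology. Lie groups are real and modelled on locally convex spaces. A \emph{BCH--Lie group} is an analytic Lie group $G$ whose exponential map $\exp\colon\g\to G$ is a local analytic diffeomorphism at $0$. For a closed subgroup $H$ we put
\[
 \Lf(H)=\{x\in\g\mid \exp(\R x)\subseteq H\}.
\]
We call $H$ a \emph{Lie subgroup} if, in the exponential chart, it coincides with $\Lf(H)$ near the identity. We say that $\g$ satisfies the \emph{asymptotic estimate} (cf.\ \cite{BCR}) if for every continuous seminorm $p$ there is a continuous seminorm $q$ with
\begin{equation}\tag{AE}
 p\bigl([x_1,[x_2,\dots,[x_{n-1},x_n]\dots]]\bigr)\le q(x_1)\cdots q(x_n)\qquad(n\ge1,\ x_i\in\g).
\end{equation}
This holds for all locally $m$-convex Lie algebras and for the Lie algebras of the Lie groups of characters in \cite{BDS}.
\bigskip

\textbf{Theorem A} \emph{Let $G$ be a BCH--Lie group whose Lie algebra $\g$ is nuclear and satisfies \textup{(AE)}. There is an open $0$-neighbourhood $\Omega\subseteq\g$ such that every closed subgroup $H$ of $G$ has the following properties.
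\begin{itemize}
 \item[\textup{(a)}] The connected component of $1$ in $H\cap\exp\Omega$ is $\exp(\Lf(H)\cap\Omega)$.
 \item[\textup{(b)}] $H$ is a Lie subgroup if and only if it is locally connected.
 \item[\textup{(c)}] The arc component of $1$ in $H$ is the group generated by $\exp\Lf(H)$.
\end{itemize}}

We assume neither metrisability nor completeness nor regularity. To our knowledge the theorem is new already for the loop group $C^\infty(S^1,\mathrm{SU}(2))$. For character groups it takes a global form. Write $G(\Hopf,B)$ for the group of $B$-valued characters of a Hopf algebra $\Hopf$, and $\g(\Hopf,B)$ for the Lie algebra of infinitesimal characters.
\bigskip

\textbf{Theorem B} \emph{Let $\Hopf$ be a graded connected Hopf algebra and $B$ a commutative nuclear locally convex algebra. Then $\h\mapsto\exp\h$ is a bijection from the closed real Lie subalgebras of $\g(\Hopf,B)$ onto the closed connected subgroups of $G(\Hopf,B)$. The identity component of every closed subgroup is a Lie subgroup.}
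\bigskip

For weakly complete $B$ the character group is a pro-Lie group \cite[Theorem D]{BDS}, and the statement belongs to the theory of \cite{HM}. Theorem~B also allows algebras of smooth functions, of holomorphic functions and of meromorphic germs.

Both theorems follow from a result on arbitrary groups generated by small elements. We write $\langle X\rangle$ for the group generated by a set $X$.
\bigskip

\textbf{Theorem C} \emph{Let $G$ be as in Theorem A. For every identity neighbourhood $U\subseteq G$ there is a $0$-neighbourhood $V\subseteq\g$ with the following property. If $S$ is any subset of $V$ and $\h$ is the closed Lie subalgebra generated by $S$, then
\[
 \langle\exp\h\rangle\subseteq\langle\exp S\rangle\cdot U .
\]}

The point is that $V$ does not depend on the number of generators. With $d$ generators of size $\varepsilon$ there are about $d^n$ commutators of length $n$, each of size about $\varepsilon^n$. Commutator estimates in the style of Zassenhaus \cite{Za} thus work when $d\varepsilon$ is small. We remove this restriction by adding the generators one at a time. After each addition, the geometry of numbers provides a new generating family of small total size. The argument takes place in one universal example, the group of convergent characters of the shuffle Hopf algebra.

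The diffeomorphism group of a compact manifold $M$ (without boundary) is nuclear but not BCH. Its small elements need not have logarithms. Nevertheless it satisfies a version of Yamabe's theorem. Here $\Lf(H)$ consists of the vector fields whose flows lie in $H$, and a path is called \emph{Lipschitz} if it is Lipschitz for every $C^k$-norm.
\bigskip

\textbf{Theorem D} \emph{Let $H$ be a subgroup of $\Diff(M)$ which is closed in the $C^\infty$-topology.
\begin{itemize}
 \item[\textup{(a)}] Every continuous path in $H$ is a uniform limit of Lipschitz paths in $H$ with the same endpoints. The velocity field of a Lipschitz path in $H$ lies in $\Lf(H)$ at almost all times.
 \item[\textup{(b)}] The group $\langle\exp\Lf(H)\rangle$ is dense in the arc component of $\id$ in $H$. In particular, an arcwise connected closed subgroup is determined by its Lie algebra.
 \item[\textup{(c)}] If $\Lf(H)=0$, then every compact connected subset of $H$ has at most one point.
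\end{itemize}}

Thus, whenever the smooth symmetries of a structure on $M$ form a closed group, a non-constant continuous family of symmetries forces a non-zero infinitesimal symmetry. The proof extracts approximate roots inside $H$ by means of the Borsuk--Ulam theorem. Theorem~D does not assert that $H$ is a submanifold.

Sections \ref{sec:lat}--\ref{sec:bch} prove Theorems C and A, and Section \ref{sec:ex} proves Theorem~B. Section \ref{sec:diff}, on Theorem~D, is independent of these. The standard facts we use are listed in the appendix.

\section{Lattices generated by short vectors}\label{sec:lat}

In this section and the next, $C$ denotes absolute constants, which may change from line to line. In particular they do not depend on any dimension.

\begin{defn}\label{def:steep}
Let $|\cdot|$ and $\|\cdot\|$ be Euclidean norms on a finite-dimensional real vector space $E$. Let $\sigma_1\ge\sigma_2\ge\cdots$ be the singular values of $\id\colon(E,\|\cdot\|)\to(E,|\cdot|)$. We call the pair of norms \emph{steep} if $\sum_j\sigma_j^{1/16}\le1$.
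\end{defn}

For a steep pair, $|x|\le\|x\|$ and $\sigma_j\le j^{-16}$. Steepness passes to subspaces. It also passes to Hilbert tensor powers, whose singular values are the products of the $\sigma_j$. Distances, volumes and orthogonality will always refer to $|\cdot|$.

The following lemma is of the kind used in \cite{Ba}. We derive it from the canonical filtration of a lattice (cf.\ \cite{Gr}).

\begin{lem}\label{lem:lat}
Let $E$ carry a steep pair of norms. Let $\Lambda\subseteq E$ be a lattice of full rank which is generated by vectors $s$ with $\|s\|\le\varepsilon$. Then $E$ has an orthonormal basis $(e_j)$ such that
\[
 \dist(te_j,\Lambda)\le C\varepsilon j^{-14}\qquad\text{for all }j\text{ and all }t\in\R .
\]
In particular, $\dist(x,\Lambda)\le C\varepsilon$ for all $x\in E$.
\end{lem}

\begin{proof}
If $L'$ is a primitive sublattice of a lattice $L$, we identify $L/L'$ with the projection of $L$ orthogonal to $L'$. Then $\det L=\det L'\cdot\det(L/L')$. The covering radii, each taken in the span of the lattice, satisfy
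\begin{equation}\label{eq:cov}
 \mu(L)^2\le\mu(L')^2+\mu(L/L')^2 .
\end{equation}
Define $\Lambda=L_0\supsetneq L_1\supsetneq\dots\supsetneq L_r=0$ by choosing the primitive sublattice $L_k$ of $L_{k-1}$ so that
\[
 \ell_k=\det(L_{k-1}/L_k)^{1/\rk(L_{k-1}/L_k)}
\]
is maximal. The maximum exists because a lattice has only finitely many sublattices of bounded determinant. Comparing $L_k$ with $L_{k+1}$ gives $\ell_k\ge\ell_{k+1}$.

Let $n_k=\rk(\Lambda/L_k)$ and write $n=n_k$. Some $n$ generators $s_1,\dots,s_n$ have independent images in $\Lambda/L_k$. Hence
\[
 \ell_k^{\,n}\le\det(\Lambda/L_k)\le|s_1\wedge\dots\wedge s_n|\le\varepsilon^n\sigma_1\cdots\sigma_n\le\varepsilon^n(n!)^{-16},
\]
and so $\ell_k\le C\varepsilon n_k^{-16}$.

By maximality, every non-zero quotient lattice $Q$ of $L_{k-1}/L_k$ satisfies $(\det Q)^{1/\rk Q}\le\ell_k$. By Minkowski's theorem, $Q$ has a primitive vector of length at most $\sqrt{n_k}\,\ell_k$. Dividing out such vectors one after another and using \eqref{eq:cov}, we find $\mu(L_{k-1}/L_k)\le n_k\ell_k$. The $n_i$ are distinct integers, so
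\[
 \mu(L_{k-1})\le\sum_{i\ge k}n_i\ell_i\le C\varepsilon n_k^{-14}.
\]
Now choose an orthonormal basis with $e_j\in\spn L_{k-1}$ for $n_{k-1}<j\le n_k$. The last assertion follows by summing over $j$.
\end{proof}

\section{Convergent characters of the shuffle algebra}\label{sec:free}

In this section we prove the universal case of Theorem~C.

\begin{setup}[The group $F$]\label{setup:F}
Let $(E,|\cdot|)$ be a finite-dimensional Euclidean space. The algebra $T=\prod_{n\ge0}E^{\otimes n}$ is the convolution algebra of the shuffle Hopf algebra of $E^*$. Its infinitesimal characters are the Lie series, and its characters are their exponentials \cite{Re}. Give $E^{\otimes n}$ the Hilbert tensor norm and put
\[
 |a|=\sum_n|a_n|,\qquad |a|_4=\sum_n4^n|a_n|\qquad(a=(a_n)\in T).
\]
Both are Banach algebra norms on the sets where they are finite. Topological notions refer to $|\cdot|$.

Let $\f$ be the space of Lie series with $|a|<\infty$, and let $\f_n=\f\cap E^{\otimes n}$. Let $F$ be the set of characters with $|g|<\infty$. Inversion of characters is given by the antipode, which is isometric. So $F$ is a closed subgroup of the unit group of a Banach algebra.

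Let $F_n$ be the closed normal subgroup of all $g\in F$ such that $g-1$ has no terms of degree less than $n$. The leading term $g\mapsto g_n$ is a homomorphism $F_n\to\f_n$ with kernel $F_{n+1}$. The dilations $g\mapsto(t^kg_k)_k$, $0\le t\le1$, show that $F_n$ is connected. Hence $F_n$ is generated by the exponentials of the elements of $\f$ without terms of degree less than $n$.
\end{setup}

\begin{setup}[A constant]\label{setup:c}
Expand the logarithm of a group commutator and apply Dynkin's formula \eqref{eq:dynkin}. This gives
\begin{equation}\label{eq:comm}
 \log(e^xe^ye^{-x}e^{-y})=\bigl(1+R(\ad x,\ad y)\bigr)[x,y],
\end{equation}
where $R$ is a convergent power series in two non-commuting variables without constant term. Fix $0<c\le1/100$ so small that \eqref{eq:comm} holds for $|x|,|y|\le c$, and that $R$, with its coefficients replaced by their absolute values, is at most $1/2$ at $(2c,2c)$. Then \eqref{eq:comm} has norm at most $4|x||y|$ for $|x|,|y|\le c$. Put $c_0=c/8$.
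\end{setup}

We say that a subgroup $\Delta\subseteq F$ \emph{has generators of total size $\le\rho$} if there are $y_1,\dots,y_m\in\f$ which generate a dense Lie subalgebra of $\f$ and satisfy $e^{y_i}\in\Delta$ and $\sum|y_i|\le\rho$. The $e^{y_i}$ are not required to generate $\Delta$. The next lemma says that for such a group, formal approximation implies approximation in norm.

\begin{lem}\label{lem:l1}
If a closed subgroup $\Delta\subseteq F$ has generators of total size $\le c_0$, then $\bigcap_N\Delta F_N=\Delta$.
\end{lem}

\begin{proof}
We may assume that all $y_i$ are non-zero. Let $t,u$ range over the planar binary trees with leaves labelled by $1,\dots,m$, and let $|t|$ be the number of leaves. Define recursively
\[
 y_{(t,u)}=\log(e^{y_t}e^{y_u}e^{-y_t}e^{-y_u}),\qquad \omega_i=8|y_i|,\qquad\omega_{(t,u)}=\omega_t\omega_u .
\]
Then $e^{y_t}\in\Delta\cap F_{|t|}$ and $\omega_t\le c$. By induction $|y_t|\le2^{-|t|-2}\omega_t$. Moreover $\sum_{|t|=n}\omega_t\le(4c)^n\le2^{-n}$. Since $y_t/\omega_t\to0$, the absolutely convex sets
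\[
 \cK_n=\Bigl\{\sum_{|t|\ge n}a_ty_t\Bigm| a_t\in\R,\ \sum_t|a_t|\omega_t\le1\Bigr\}
\]
are compact. They lie in the unit ball of $\f$.
\medskip

\textbf{Step 1: $[y_t,y_u]\in2\omega_t\omega_u\cK_{|t|+|u|}$.}
By compactness it suffices to prove this modulo terms of degree $\ge N$, for every $N$. We work in this quotient and use downward induction on $n=|t|+|u|$. For $n\ge N$ the bracket vanishes. Suppose the claim holds for all pairs with more than $n$ leaves. Then $\ad y_t$ and $\ad y_u$ map $\cK_n$ into $2c\,\cK_n$. By the choice of $c$, the operator $(1+R(\ad y_t,\ad y_u))^{-1}$ maps $\cK_n$ into $2\cK_n$. By \eqref{eq:comm} it sends $y_{(t,u)}\in\omega_t\omega_u\cK_n$ to $[y_t,y_u]$.
\medskip

\textbf{Step 2: Descent.}
Let $\fa_N$ be the span of $\cK_N$, normed so that $\cK_N$ is its unit ball. By Step~1 it is a Banach--Lie algebra whose bracket has norm at most $2$. So if elements $z_i\in\fa_N$ have small total norm $s$, then $\log\prod e^{z_i}$ lies in $\fa_N$, within $Cs^2$ of $\sum z_i$.

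Let $N$ be large and $\delta=2^{1-N}$, so that $\sum_{|t|\ge N}\omega_t\le\delta$. Take $z=\sum a_ty_t\in4\delta\cK_N$, where $\sum|a_t|\omega_t\le4\delta$. Round sufficiently many of the $a_t$ towards zero and discard the others. This gives integers $n_t$, almost all zero, with
\[
 |n_t|\le|a_t|\qquad\text{and}\qquad\sum_t|a_t-n_t|\,\omega_t\le\tfrac32\delta .
\]
Put $\gamma=\prod e^{n_ty_t}\in\Delta$. Then $\log(\gamma^{-1}e^z)$ has norm at most $\frac32\delta+C\delta^2\le2\delta$ in $\fa_N$. Therefore
\[
 \exp(2\delta\cK_N)\exp(\delta\cK_N)\subseteq\exp(4\delta\cK_N)\subseteq\Delta\exp(2\delta\cK_N).
\]
It follows that the closed set $\Delta\exp(2\delta\cK_N)$ contains $\langle\exp\fa_N\rangle$.
\medskip

\textbf{Step 3: Conclusion.}
By Step~1, $\fa_N$ contains all Lie monomials of length $\ge N$ in $y_1,\dots,y_m$. These elements generate a dense subalgebra, so the closure of $\fa_N$ contains $\f_n$ for all $n\ge N$. By \ref{setup:F} and Step~2 we obtain $F_N\subseteq\Delta\exp(2\delta\cK_N)$. As $N\to\infty$, the sets $\exp(2\delta\cK_N)$ shrink to $1$. Since $\Delta$ is closed, the lemma follows.
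\end{proof}

\begin{setup}[The group $\Gamma$]\label{setup:Gamma}
Assume now that $E$ carries a steep pair of norms, and that $S$ is a basis of $E$ with $\|s\|\le\varepsilon$ for all $s\in S$. Here $\varepsilon$ is smaller than an absolute constant $\varepsilon_0$, which is determined by the proofs below. Put
\[
 \Gamma=\langle e^s\mid s\in S\rangle,\qquad\widehat\Gamma=\bigcap_N\Gamma F_N .
\]
Both are subgroups of $F$. Let $\Lambda_n$ be the lattice in $\f_n$ generated by the brackets $[s_1,[s_2,\dots,s_n]\dots]$ with $s_i\in S$. Using group commutators, one sees that every element of $\Lambda_n$ is the leading term of an element of $\Gamma\cap F_n$.
\end{setup}

\begin{lem}[Formal rounding]\label{lem:round}
For every $g\in F_n$ there is $u\in F$ with $gu^{-1}\in\widehat\Gamma$ and $|u-1|_4\le(C\varepsilon)^n$.
\end{lem}

\begin{proof}
The two tensor norms form a steep pair on $\f_k$, and the generators of $\Lambda_k$ have $\|\cdot\|$-norm at most $(2\varepsilon)^k$. By Lemma \ref{lem:lat}, every point of $\f_k$ is within $C(2\varepsilon)^k$ of $\Lambda_k$. Starting from $g^{(n)}=g$, we can therefore write successively
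\[
 g^{(k)}=\gamma_k\,g^{(k+1)}e^{z_k},\qquad\gamma_k\in\Gamma,\quad g^{(k+1)}\in F_{k+1},\quad z_k\in\f_k,\quad|z_k|\le C(2\varepsilon)^k .
\]
The limit $u=\lim_ke^{z_k}\cdots e^{z_n}$ exists and satisfies the estimate. For every $k$ we have $gu^{-1}\in\gamma_n\cdots\gamma_kF_{k+1}$.
\end{proof}

\begin{lem}[Denominators]\label{lem:den}
For every $n\ge1$ there is a positive integer $m_n\le16^n$ such that $e^y\in\Gamma F_{n+1}$ for all $y\in m_n\Lambda_1$.
\end{lem}

\begin{proof}
We use Magnus' variables $Y_s=e^s-1$. Call an element of $T$ \emph{integral} if, modulo terms of degree $>n$, it is a polynomial in the $Y_s$ with integer coefficients. The integral elements form a ring containing $\Gamma$.

Let $L=\operatorname{lcm}(1,\dots,n)\le4^n$ and $m_n=L^2$. Each $Ls=L\log(1+Y_s)$ is integral. So $y\in m_n\Lambda_1$ is $L$ times an integral element. As $k!$ divides $L^k$ for $k\le n$, the character $e^y$ is integral.

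If $g\in F_k$ is integral and $k\le n$, its leading term is a Lie polynomial with integer coefficients in the words over $S$. By \ref{app:free} it lies in $\Lambda_k$. So there is $\gamma\in\Gamma$ with $\gamma^{-1}g\in F_{k+1}$, and $\gamma^{-1}g$ is again integral. Apply this for $k=1,\dots,n$.
\end{proof}

\begin{lem}[Perturbed generators]\label{lem:pert}
Let $(e_j)$ be an orthonormal basis of $E$, and let $r_j\in\f$ satisfy $\sum_j|r_j|_4\le1/2$. Then the elements $e_j+r_j$ generate a dense Lie subalgebra of $\f$.
\end{lem}

\begin{proof}
For a linear map $a\colon E\to\f$, let $a^{(n)}\colon E\to E^{\otimes n}$ be its components and put $\nu(a)=\sum_n\|a^{(n)}\|_{\mathrm{op}}$. Let $\iota$ be the inclusion and let $r$ be the linear map $e_j\mapsto r_j$. Then $\sum_n4^n\|r^{(n)}\|_{\mathrm{op}}\le1/2$.

Write $r\circ a$ for the result of substituting $a(e_j)$ for $e_j$ in the values of $r$. Operator norms multiply under Hilbert tensor products. So if $\nu(a)\le2$, the substitution converges, and a telescoping sum gives
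\[
 \nu(r\circ a-r\circ\iota)\le\sum_nn2^{n-1}\|r^{(n)}\|_{\mathrm{op}}\,\nu(a-\iota)\le\tfrac12\nu(a-\iota).
\]
Put $a_0=\iota+r$ and $a_{k+1}=\iota+r-r\circ a_k$. Since $r\circ\iota=r$, the estimate shows that $a_k\to\iota$. The values of $r$ are Lie series. By induction, all $a_k$ therefore take values in the closed Lie algebra generated by the $e_j+r_j$. This algebra thus contains $E$.
\end{proof}

\begin{thm}\label{thm:free}
In the situation of \ref{setup:Gamma}, the closure $\overline\Gamma$ contains $\widehat\Gamma$. For every $g\in F$ there is $\gamma\in\Gamma$ with $|\gamma^{-1}g-1|\le C\varepsilon$.
\end{thm}

\begin{proof}
The second assertion follows from the first and from Lemma \ref{lem:round} with $n=1$. We prove the following two statements together, by induction on the cardinality of $S$:
\begin{itemize}
 \item[(i)] $\widehat\Gamma\subseteq\overline\Gamma$;
 \item[(ii)] $\overline\Gamma$ has generators of total size $\le c_0/2$.
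\end{itemize}
They are trivial for $S=\emptyset$. Otherwise pick $s\in S$. The span of $S\setminus\{s\}$ carries a steep pair of norms, so (ii) holds for it. Adjoin $s$ to the generators so obtained. As $|s|\le\varepsilon\le c_0/2$, the group $\overline\Gamma$ has generators of total size $\le c_0$. Lemma \ref{lem:l1} gives (i).

To prove (ii) we discard these generators and construct new ones. Let $(e_j)$ be the basis which Lemma \ref{lem:lat} provides for $\Lambda_1$, and put $\tau_j=c_0/(8j^2)$. Fix $j$, and let $n$ be the least integer with $2^n>j$. Then $m_n\le16j^4$. So there is $y\in m_n\Lambda_1$ with
\[
 |y-\tau_je_j|\le m_n\cdot C\varepsilon j^{-14}\le C\varepsilon j^{-10}.
\]
By Lemma \ref{lem:den} we have $e^y\in\Gamma F_{n+1}$. By Lemma \ref{lem:round} there is $u\in F$ with $e^yu^{-1}\in\widehat\Gamma$ and
\[
 |u-1|_4\le(C\varepsilon)^{n+1}\le C\varepsilon\,2^{-10n}\le C\varepsilon j^{-10}.
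\]
Put $x_j=\log(e^yu^{-1})$. Then $e^{x_j}\in\overline\Gamma$ by (i), and $|x_j-\tau_je_j|_4\le C\varepsilon j^{-10}$. For small $\varepsilon_0$ it follows that
\[
 \sum_j|x_j|\le\frac{c_0}4+C\varepsilon\le\frac{c_0}2\qquad\text{and}\qquad\sum_j|\tau_j^{-1}x_j-e_j|_4\le C\varepsilon\le\frac12 .
\]
By Lemma \ref{lem:pert}, the $x_j$ generate a dense subalgebra. This proves (ii). The induction hypothesis entered this construction only through the qualitative statement (i), so no constant depends on $S$.
\end{proof}

\section{Closed subgroups of nuclear BCH--Lie groups}\label{sec:bch}

Throughout this section, $G$ is a BCH--Lie group whose Lie algebra $\g$ is nuclear and satisfies (AE).

\begin{setup}\label{setup:Omega}
Choose open $0$-neighbourhoods $\Omega\subseteq\Omega_1$, with $\Omega$ absolutely convex, which have the following properties (see \ref{app:bch}). The exponential map is an analytic diffeomorphism of $\Omega_1$ onto an open set; we denote its inverse by $\log$. For $x,y\in\Omega$ the Baker--Campbell--Hausdorff series converges to an element $x*y\in\Omega_1$, and $\exp x\exp y=\exp(x*y)$.
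\end{setup}

\begin{proof}[Proof of Theorem C]
Choose a closed identity neighbourhood $U'\subseteq\exp\Omega$ with $U'U'\subseteq U$. Choose a continuous seminorm $p$ with $\{p\le1\}\subseteq\Omega$ and $\exp\{p\le1\}\subseteq U'$. Let $q$ be a Hilbert seminorm for which (AE) holds. By \ref{app:nuc} there are continuous Hilbert seminorms $q_0,q_1$ with the following properties:
\begin{itemize}
 \item the identity $(\g,q_0)\to(\g,q)$ has Hilbert--Schmidt norm at most $1$;
 \item the singular values of the identity $(\g,q_1)\to(\g,q_0)$ satisfy $\sum\sigma_j^{1/16}\le1/2$.
\end{itemize}
Fix $\varepsilon<\varepsilon_0$ such that the bound $C\varepsilon$ in Theorem \ref{thm:free} is at most $1/3$. We show that $V=\{q_1<\varepsilon/2\}$ has the required property.
\medskip

\textbf{Step 1: A free model.}
Let $S\subseteq V$ be finite. Let $E$ be the vector space with basis $S$, let $|\cdot|_S$ be its standard Euclidean norm, and let $\pi\colon E\to\g$ be the canonical linear map. Put
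\[
 \|x\|^2=q_1(\pi x)^2+\tfrac{\varepsilon^2}4|x|_S^2,\qquad|x|^2=q_0(\pi x)^2+\kappa|x|_S^2 .
\]
For small $\kappa>0$ this pair is steep. Also $\|s\|\le\varepsilon$ for $s\in S$. So we are in the situation of \ref{setup:Gamma}.

Extend $\pi$ to Lie polynomials as a homomorphism of Lie algebras. An orthonormal basis $(f_i)$ of $E$ satisfies $\sum q(\pi f_i)^2\le1$. Dynkin's formula \eqref{eq:dynkin}, the estimate (AE) and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:ev}
 p(\pi z)\le\sum_{i_1,\dots,i_n}|z_{i_1\dots i_n}|\,q(\pi f_{i_1})\cdots q(\pi f_{i_n})\le|z|\qquad(z\in\f_n).
\end{equation}

\textbf{Step 2: If $x_1,\dots,x_k\in E$ and $|e^{x_1}\cdots e^{x_k}-1|\le1/3$, then $\exp(\pi x_1)\cdots\exp(\pi x_k)\in U'$.}
Write $\log(e^{x_1}\cdots e^{x_k})=\sum z_n$ with $z_n\in\f_n$. Then $\sum|z_n|\le\log(3/2)<1$. Consider the analytic curve
\[
 \alpha(t)=\exp(t\pi x_1)\cdots\exp(t\pi x_k).
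\]
By the Baker--Campbell--Hausdorff formula, the Taylor series of $\log\alpha(t)$ at $0$ is $\sum t^n\pi z_n$. Let $t_0\le1$ be maximal with $\alpha([0,t_0))\subseteq\exp\Omega$. For every linear functional $\lambda$ with $|\lambda|\le p$, the identity theorem and \eqref{eq:ev} give
\[
 \lambda(\log\alpha(t))=\sum_nt^n\lambda(\pi z_n)\qquad(0\le t<t_0).
\]
By the Hahn--Banach theorem, $p(\log\alpha(t))\le1$ for these $t$. So $\alpha(t)\in U'$. As $U'$ is closed, $\alpha(t_0)\in U'\subseteq\exp\Omega$. This forces $t_0=1$ and proves the claim.
\medskip

\textbf{Step 3: Conclusion.}
Let $S\subseteq V$ be arbitrary. An element $a\in\langle\exp\spn S\rangle$ involves only finitely many elements of $S$. For this finite set, write $a=\exp(\pi x_1)\cdots\exp(\pi x_k)$ with $x_i\in E$. Theorem \ref{thm:free} gives a word $\gamma$ in the $e^{\pm s}$ with $|\gamma^{-1}e^{x_1}\cdots e^{x_k}-1|\le1/3$. Step~2 applies to this product and shows that $a\in\langle\exp S\rangle U'$.

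Let $K$ be the closure of $\langle\exp\spn S\rangle$. Then $K\subseteq\langle\exp S\rangle U'U'$. By \ref{app:bch}, $\Lf(K)$ is a closed Lie subalgebra. It contains $S$ and hence $\h$. Therefore $\langle\exp\h\rangle\subseteq K\subseteq\langle\exp S\rangle U$.
\end{proof}

\begin{proof}[Proof of Theorem A]
We show that any $\Omega$ as in \ref{setup:Omega} will do. Let $Z$ be the component of $1$ in $H\cap\exp\Omega$.

(a) The connected set $\exp(\Lf(H)\cap\Omega)$ lies in $Z$. For the converse let $U$ be an identity neighbourhood, and choose $V\subseteq\Omega$ as in Theorem~C. Put $S=\{y\in V\mid\exp y\in H\}$, and let $\h$ be the closed Lie algebra generated by $S$. The set
\[
 Y=\{h\in H\cap\exp\Omega\mid\log h\in\h\}
\]
is closed in $H\cap\exp\Omega$. It is also open there. Indeed, if $h\in Y$ and $h'\in H\cap\exp\Omega$ is close to $h$, then $h'=h\exp y$ with $y\in S$, and $\log h'=(\log h)*y\in\h$. Hence $Z\subseteq Y$.

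For $h\in Z$, Theorem~C now gives $\exp(\R\log h)\subseteq HU$. This holds for every $U$, and $H$ is closed. So $\log h\in\Lf(H)$.

(b) Lie subgroups are locally connected. If $H$ is locally connected, then $Z$ is open in $H$, and (a) says that $H$ is a Lie subgroup.

(c) Let $\gamma\colon[0,1]\to H$ be a path with $\gamma(0)=1$. If $|t-s|$ is small, then $\gamma(s)^{-1}\gamma(t)\in Z$. By (a), $\gamma(1)$ is a finite product of elements of $\exp\Lf(H)$. The converse is clear.
\end{proof}

\section{Character groups and further (counter-)examples}\label{sec:ex}

We first treat character groups. Complex Lie groups are regarded as real ones.

\begin{proof}[Proof of Theorem B]
By \cite[Theorems A and B]{BDS}, the group $G(\Hopf,B)$ with the topology of pointwise convergence is a BCH--Lie group. Its Lie algebra is $\g=\g(\Hopf,B)$, and the exponential series is a global analytic diffeomorphism. As a subspace of a product of copies of $B$, the space $\g$ is nuclear.

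A convolution product of $n$ infinitesimal characters vanishes on all elements of $\Hopf$ of degree less than $n$. So a continuous seminorm $p$ on $\g$ vanishes on all sufficiently long brackets. Then (AE) concerns only finitely many continuous multilinear maps, and it holds. For the same reason the Baker--Campbell--Hausdorff series is a finite sum in each degree, and it describes the product on all of $\g$.

We can thus take $\Omega=\Omega_1=\g$ in \ref{setup:Omega}. By Theorem~A(a), the identity component of a closed subgroup $H$ is $\exp\Lf(H)$. Conversely, if $\h$ is a closed subalgebra, then $\h*\h\subseteq\h$. So $\exp\h$ is a closed connected Lie subgroup with Lie algebra $\h$.
\end{proof}

\begin{rem}
Let $X\subseteq G(\Hopf,B)$ be any connected set containing $1$, for instance a nowhere differentiable path. By Theorem~B, the closed group generated by $X$ is $\exp\h$, where $\h$ is the closed Lie algebra generated by $\log X$.
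\end{rem}

\begin{ex}[Mapping groups]
Let $M$ be a compact manifold and $K$ a finite-dimensional Lie group. Then $C^\infty(M,K)$ is a BCH--Lie group, and so is the gauge group of a principal $K$-bundle over $M$ \cite[Section IV.1]{Ne}. Their Lie algebras are nuclear. Suitable multiples of the $C^k$-norms are submultiplicative, so (AE) holds and Theorem~A applies.
\end{ex}

\begin{ex}[Unit groups]
Let $A$ be a Mackey complete, nuclear, locally $m$-convex continuous inverse algebra. Then $A^\times$ is a BCH--Lie group \cite{Gl02}, and Theorem~A applies. Local $m$-convexity can be replaced by the weaker (GN)-property of \cite{BDS}, which is the associative form of (AE).
\end{ex}

\begin{ex}[The hypotheses are needed]
For the Hopf algebra $\R[X]$ with $X$ primitive, $G(\Hopf,B)$ is the additive group of $B$.
\begin{itemize}
 \item[(a)] \emph{Nuclearity.} Let $B$ be $L^2[0,1]$ with zero multiplication and a unit adjoined. Hofmann's subgroup $L^2([0,1],\Z)$ is closed, arcwise connected and locally connected, and its Lie algebra is zero.
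 \item[(b)] \emph{Local connectedness.} The closed subgroup $\Z[[t]]$ of $B=\R[[t]]$ is totally disconnected and not discrete. So it is not a Lie subgroup.
 \item[(c)] \emph{Closedness.} The elements $\sum_{n\ge1}a^nt^n$ of $\R[[t]]$, for $0<a\le1$, are linearly independent. They generate a free abelian group, which is arcwise connected and contains no line.
\end{itemize}
\end{ex}

\section{Closed groups of diffeomorphisms}\label{sec:diff}

Fix a compact manifold $M\subseteq\R^d$ of positive dimension and a closed subgroup $H\subseteq\Diff(M)$. Let $\|\cdot\|_k$ be the $C^k$-norm on $C^\infty(M,\R^d)$. For $g\in\Diff(M)$ and $K\subseteq\Diff(M)$ put
\[
 u_g=g-\id,\qquad|g|_k=\|u_g\|_k,\qquad|K|_k=\sup_{g\in K}|g|_k .
\]
Constants may now depend on $M$. A \emph{continuum} is a compact connected metric space.

We want to take approximate roots without leaving $H$. The tool is a version with parameters of the Hobby--Rice theorem \cite{HR}. For related forms of the Borsuk--Ulam theorem see \cite{SSST}.

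\begin{lem}\label{lem:BU}
Let $K$ be a continuum, let $g_0,g_1\in K$, and let $v\colon K\to\R^D$ be continuous with $v(g_0)=0$. Let $j\in\N$ and $m=jD+1$. There is a continuum $Z\subseteq K\times K^m\times K^m$ whose points $(g,a,b)$ satisfy
\[
 \sum_{i=1}^m\bigl(v(b_i)-v(a_i)\bigr)=2^{-j}v(g),
\]
and which contains $(g_0,\dots,g_0)$ as well as a point with first entry $g_1$.
\end{lem}

\begin{proof}
Embed $K$ in the Hilbert cube and extend $v$ continuously. Given $\delta>0$, choose a path $\gamma$ from $g_0$ to $g_1$ in the $\delta$-neighbourhood of $K$. Extend $\mu([\alpha,\beta])=v(\gamma(\beta))-v(\gamma(\alpha))$ additively to finite unions of intervals.

For $t\in[0,1]$ and $z\in S^D$, cut $[0,t]$ into consecutive intervals of lengths $tz_0^2,\dots,tz_D^2$. Let $J(t,z)$ be the union of those with $z_i>0$. For $w=(t,z^1,\dots,z^j)$ put
\[
 I(w)=[0,t]\cap J(t,z^1)\cap\dots\cap J(t,z^j).
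\]
Order all cut points as $0=t_0\le t_1\le\dots\le t_m=t$. Let $\alpha_i=t_{i-1}$. Let $\beta_i=t_i$ if $[t_{i-1},t_i]\subseteq I(w)$, and $\beta_i=t_{i-1}$ otherwise. Which case occurs is locally constant in $w$ wherever $t_{i-1}<t_i$. So $\alpha_i$, $\beta_i$ and $\mu(I(w))=\sum\mu([\alpha_i,\beta_i])$ are continuous in $w$.

We claim that there is a path $s\mapsto w(s)$ with $t(0)=0$ and $t(1)=1$ along which
\begin{equation}\label{eq:half}
 \bigl|\mu(I(w))-2^{-j}v(\gamma(t))\bigr|\le\delta .
\end{equation}
For $j=0$ take $t(s)=s$. Given such a path for $j$, consider
\[
 f(s,z)=\mu\bigl(I(w(s),z)\bigr)-\mu\bigl(I(w(s),-z)\bigr)\qquad(s\in[0,1],\ z\in S^D).
\]
This map to $\R^D$ is continuous and odd in $z$. Approximate it within $\delta$ by a smooth odd map $\tilde f$. After adding a small generic linear function of $z$, we may assume that $0$ is a regular value of $\tilde f$ and of its restrictions to $s=0$ and $s=1$.

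The zero set of $\tilde f$ modulo $z\mapsto-z$ is then a compact one-dimensional manifold. By the Borsuk--Ulam theorem in its counting form, it has an odd number of boundary points over $s=0$. So it contains an arc from $s=0$ to $s=1$. Along a lift of this arc we have $|f|\le\delta$. Since the two terms of $f$ add up to $\mu(I(w(s)))$, the value $\mu(I(w(s),z))$ is within $\delta/2$ of $\frac12\mu(I(w(s)))$. This gives \eqref{eq:half} for $j+1$.

Along the path $w(s)$, the points $\bigl(\gamma(t),(\gamma(\alpha_i))_i,(\gamma(\beta_i))_i\bigr)$ form a continuum. Let $Z$ be a Hausdorff limit of a sequence of these continua with $\delta\to0$.
\end{proof}

\begin{setup}\label{setup:small}
Let $P_D\colon C^\infty(M,\R^d)\to\R^D$ record the first $D$ coefficients in an eigenbasis of the Laplacian. By Weyl's law and the Sobolev embedding there is $k_1\ge1$ such that, for all $D$,
\begin{equation}\label{eq:PD}
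 P_Du=0\quad\Longrightarrow\quad\|u\|_0\le CD^{-100}\|u\|_{k_1}.
\end{equation}
Put $l=500k_1$. We call a continuum $K\subseteq H$ \emph{$\eta$-small} if
\[
 \id\in K,\qquad|K|_0\le\eta,\qquad|K|_l\le\eta^{-4}.
\]
\end{setup}

\begin{lem}[Approximate roots]\label{lem:root}
Let $\eta$ be sufficiently small. Let $n=2^j$ satisfy $\frac12\eta^{-1/4}<n\le\eta^{-1/4}$, and put $\eta'=\eta/n+\eta^{7/4}$. Let $h$ lie in an $\eta$-small continuum $K$. Then $h=r^ne$, where $r$ and $e$ lie in $\eta'$-small continua $K'$ and $K''$, and
\[
 \|nu_r-u_h\|_0\le\eta^{3/2},\qquad|e|_0\le\eta^{3/2},\qquad|K'|_k+|K''|_k\le C_k\eta^{-1/2}|K|_k\quad(k\ge1).
\]
\end{lem}

\begin{proof}
Interpolation \eqref{eq:int} gives $|K|_{k_1}\le C\eta^{0.99}$. Apply Lemma \ref{lem:BU} with $D=\lceil\eta^{-0.01}\rceil$, $v(g)=P_Du_g$, $g_0=\id$ and $g_1=h$. For small $\eta$ we have $2m\le\eta^{-0.02}$. For $(g,a,b)\in Z$ define elements of $H$ by
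\[
 r=b_1a_1^{-1}\cdots b_ma_m^{-1},\qquad e=r^{-n}g .
\]
Let $K'$ and $K''$ be the sets of all $r$ and of all $e$. They are continua containing $\id$.

Put $w=\sum(u_{b_i}-u_{a_i})$. Then $P_D(w-u_g/n)=0$, so \eqref{eq:PD} gives $\|w-u_g/n\|_0\le C\eta^{1.97}$. The product estimates \eqref{eq:prod} give $|r|_1\le C\eta^{0.97}$ and $\|u_r-w\|_0\le C\eta^{1.94}$. Hence
\[
 \|u_r-u_g/n\|_0\le C\eta^{1.94}\le\eta^{7/4}.
\]
In particular $|K'|_0\le\eta'$.

Now apply \eqref{eq:prod} to the $n+1$ factors of $r^{-n}g$. Here $s_0\le3\eta$ and $s_1\le C\eta^{0.72}$. Therefore
\[
 |e|_0\le\|u_g-nu_r\|_0+C\eta^{1.72}\le C\eta^{1.69}\le\eta^{3/2}\le\eta' .
\]
The first estimate in \eqref{eq:prod} bounds $|K'|_k+|K''|_k$ by $C_knm|K|_k\le C_k\eta^{-1/2}|K|_k$. For $k=l$ this is at most $C_l\eta^{-9/2}$. Since $\eta'\le3\eta^{5/4}$, it is less than $(\eta')^{-4}$. Finally, take $r$ and $e$ from a point of $Z$ with $g=h$.
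\end{proof}

The root and the error both lie in small continua again, so the lemma can be iterated. As in the Nash--Moser method \cite{Ha}, rapid convergence compensates for the growth of the higher norms.

\begin{prop}\label{prop:lip}
For every compact set $Q\subseteq\Diff(M)$ there are $\eta_*>0$ and constants $C_k$ with the following property. Let $K\subseteq Q\cap H$ be a continuum containing $\id$ and $h$, with $|K|_0\le\eta\le\eta_*$. Then there is a path $\alpha\colon[0,1]\to H$ from $\id$ to $h$ with
\[
 \|\alpha(t)-\alpha(s)\|_k\le C_k\bigl(|h|_k+\eta\bigr)|t-s|\qquad\text{for all }k\ge1 .
\]
\end{prop}

\begin{proof}
Constants may depend on $Q$. If $\eta_*$ is small, then $K$ is $\eta$-small. Put $\eta_0=\eta$ and $\eta_{i+1}=\eta_i'$, and let $n_i$ be the corresponding powers of $2$ from Lemma \ref{lem:root}. Then $\eta_i^{5/4}\le\eta_{i+1}\le3\eta_i^{5/4}$.

Apply Lemma \ref{lem:root} to $h$, then to each of the $n_0+1$ resulting factors, and so on. At level $i$ we obtain a factorisation of $h$ into $N_i=\prod_{\nu<i}(n_\nu+1)$ elements of $\eta_i$-small continua. For small $\eta_*$,
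\begin{equation}\label{eq:N}
 N_i\eta_i=\eta\prod_{\nu<i}\bigl(1+n_\nu^{-1}\bigr)\bigl(1+n_\nu\eta_\nu^{3/4}\bigr)\le2\eta .
\end{equation}
Let $A_{i,k}$ be the largest value of $|\cdot|_k$ on the continua of level $i$. Lemma \ref{lem:root} gives
\[
 A_{i+1,k}\,\eta_{i+1}^4\le C_k\eta_i^{1/2}\cdot A_{i,k}\,\eta_i^4 .
\]
The factor $C_k\eta_i^{1/2}$ tends to zero. Hence $A_{i,k}\le C_k\eta_i^{-4}$ for all $i$ and $k$.

Consider one splitting $g=r^{n_i}e$ of a factor of level $i$. The functions $n_iu_r-u_g$ and $u_e$ have $C^0$-norm at most $\eta_i^{3/2}$. For every $k$, their $C^k$-norms are at most $C_k\eta_i^{-5}$. Interpolation improves the latter bound to $C_k\eta_i^{4/3}$. Thus
\[
 \max(|r|_k,|e|_k)\le|g|_k/n_i+C_k\eta_i^{4/3}.
\]
So the largest ratio $|g|_k/\eta_i$ among the factors of level $i$ grows by at most $C_k\eta_i^{1/12}$ from one level to the next. These increments are summable. Together with \eqref{eq:N}, this shows that every factor $g$ of level $i$ satisfies
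\[
 |g|_k\le\bigl(|h|_k/\eta+C_k\bigr)\eta_i\le C_k\bigl(|h|_k+\eta\bigr)/N_i .
\]

Write the factorisation of level $i$ as $h=g_{N_i}\cdots g_1$. Put $p_0=\id$ and $p_\nu=g_\nu\cdots g_1$. By interpolation, $|h|_1+\eta$ is as small as we please if $\eta_*$ is small. So \eqref{eq:prod} applies. It shows that the $p_\nu$ are bounded in every $C^k$-norm and uniformly $C^1$-close to $\id$. By \eqref{eq:comp},
\[
 \|p_\nu-p_{\nu-1}\|_k=\|u_{g_\nu}\circ p_{\nu-1}\|_k\le C_k\bigl(|h|_k+\eta\bigr)/N_i .
\]
Interpolate the map $\nu/N_i\mapsto p_\nu$ linearly in $C^\infty(M,\R^d)$. By the Arzel\`a--Ascoli theorem, a subsequence of these paths converges to a path $\alpha$ with the stated bounds. Each $\alpha(t)$ is $C^1$-close to $\id$, hence a diffeomorphism. It is a limit of elements of $H$, so it lies in $H$.
\end{proof}

\begin{proof}[Proof of Theorem D]
(a) Let $\gamma\colon[0,1]\to H$ be continuous. The set $Q=\{\gamma(t)\gamma(s)^{-1}\mid s,t\in[0,1]\}$ is compact. Divide $[0,1]$ into short intervals $[a,b]$. Apply Proposition \ref{prop:lip} to
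\[
 K=\{\gamma(t)\gamma(a)^{-1}\mid a\le t\le b\},\qquad h=\gamma(b)\gamma(a)^{-1}.
\]
The paths $\alpha(\cdot)\gamma(a)$ fit together to a Lipschitz path in $H$ which agrees with $\gamma$ at the division points. As the mesh tends to zero, so do $|K|_0$ and all $|h|_k$, uniformly. Hence these paths converge uniformly to $\gamma$.

Now let $\alpha$ be a Lipschitz path in $H$. It is Lipschitz in every Sobolev norm, and Lipschitz curves in Hilbert spaces are differentiable almost everywhere. So $\alpha$ is differentiable in $C^\infty(M,\R^d)$ at almost every $t$. At such a time put $X_t=\dot\alpha(t)\circ\alpha(t)^{-1}$.

For $s\in\R$ and large $n$, let $g_n=\alpha(t+s/n)\alpha(t)^{-1}\in H$. Then $nu_{g_n}\to sX_t$ in the $C^\infty$-topology. By the convergence of Euler's method, $g_n^n\to\exp(sX_t)$ uniformly. By \eqref{eq:prod} the sequence $(g_n^n)$ is bounded in every $C^k$-norm, so it converges in $\Diff(M)$. Hence $X_t\in\Lf(H)$.

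(b) By (a), an element of the arc component is the time-one map of a measurable family $X_t\in\Lf(H)$ which is bounded in every $C^k$-norm. Approximate this family in $L^1([0,1],C^0)$ by step functions with values among the $X_t$. Their time-one maps lie in $\langle\exp\Lf(H)\rangle$. By Gronwall's inequality they converge uniformly and are bounded in every $C^k$-norm. So they converge in $\Diff(M)$.

(c) Let $Q\subseteq H$ be a continuum with more than one point. After a translation, $\id\in Q$. Then $Q$ has arbitrarily small subcontinua which contain $\id$ and another point. Proposition \ref{prop:lip} yields a non-constant Lipschitz path in $H$. By (a), $\Lf(H)\ne0$.
\end{proof}

\appendix
\section{Standard facts}

\begin{setup}[BCH--Lie groups {\cite[Sections IV.1 and IV.3]{Ne}}]\label{app:bch}
In a BCH--Lie group the exponential map is analytic. Near $0$, the product in the exponential chart is the sum of the Baker--Campbell--Hausdorff series. For every closed subgroup $H$, the set $\Lf(H)$ is a closed Lie subalgebra. A Lie subgroup is a BCH--Lie group in the induced topology, with Lie algebra $\Lf(H)$.
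\end{setup}

\begin{setup}[Nuclear spaces \cite{Pi}]\label{app:nuc}
On a nuclear space, every continuous seminorm is dominated by a continuous Hilbert seminorm. For every continuous Hilbert seminorm $q$ there is a larger one, $q'$, such that the induced map from the $q'$-completion to the $q$-completion is Hilbert--Schmidt. The singular values of a product of $32$ Hilbert--Schmidt operators satisfy $\sum\sigma_j^{1/16}<\infty$. This sum can be made arbitrarily small by rescaling the stronger seminorm. Products and subspaces of nuclear spaces are nuclear.
\end{setup}

\begin{setup}[Free Lie algebras \cite{Re}]\label{app:free}
If $z=\sum z_{i_1\dots i_n}f_{i_1}\otimes\dots\otimes f_{i_n}$ is a Lie polynomial, then
\begin{equation}\label{eq:dynkin}
 z=\frac1n\sum z_{i_1\dots i_n}[f_{i_1},[f_{i_2},\dots,[f_{i_{n-1}},f_{i_n}]\dots]] .
\end{equation}
The free Lie ring is a direct summand of the free associative ring as a $\Z$-module. Hence a Lie polynomial whose coefficients $z_{i_1\dots i_n}$ are integers is an integer combination of such brackets.
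\end{setup}

\begin{setup}[Estimates for diffeomorphisms]
We use the notation of Section \ref{sec:diff}. The following inequalities are standard (see \cite[Appendix A]{Ho} and \cite{Ha}):
\begin{align}
 \|u\|_k&\le C_{k,l}\|u\|_0^{1-k/l}\|u\|_l^{k/l}&&(0\le k\le l),\label{eq:int}\\
 \|u\circ h\|_k&\le C_k\bigl(\|u\|_k+\|u\|_1|h|_k\bigr)&&(k\ge1,\ |h|_1\le1).\label{eq:comp}
\end{align}
Moreover $|g^{-1}|_k\le C_k|g|_k$ if $|g|_1$ is small.

Let $g=g_m^{\epsilon_m}\cdots g_1^{\epsilon_1}$ with $\epsilon_i=\pm1$, and put $s_k=\sum_i|g_i|_k$. If $s_1$ is below a constant depending only on $M$, then
\begin{equation}\label{eq:prod}
 |g|_k\le C_ks_k\qquad\text{and}\qquad\Bigl\|u_g-\sum_i\epsilon_iu_{g_i}\Bigr\|_0\le Cs_0s_1 ,
\end{equation}
with constants independent of $m$. Both follow from $u_{fh}=u_f\circ h+u_h$. This identity gives $|fh|_0\le|f|_0+|h|_0$, and by \eqref{eq:comp}
\[
 |fh|_k\le(1+C_k|f|_1)\,|h|_k+C_k|f|_k\qquad(k\ge1,\ |h|_1\le1).
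\]
Iterating this, first for $k=1$, proves the first estimate. For the second, sum the inequalities $\|u_f\circ h-u_f\|_0\le C|f|_1|h|_0$ over the factors, and use $u_{f^{-1}}=-u_f\circ f^{-1}$.
\end{setup}

\begin{thebibliography}{SSST11}
\addcontentsline{toc}{section}{References}

\bibitem[Ban91]{Ba} W. Banaszczyk, \emph{Additive Subgroups of Topological Vector Spaces}, Lecture Notes in Math. 1466, Springer, 1991.

\bibitem[BG84]{BG} W. Banaszczyk and J. Grabowski, \emph{Connected subgroups of nuclear spaces}, Studia Math. 78 (1984), 161--163.

\bibitem[BDS16]{BDS} G. Bogfjellmo, R. Dahmen and A. Schmeding, \emph{Character groups of Hopf algebras as infinite-dimensional Lie groups}, Ann. Inst. Fourier 66 (2016), 2101--2155; arXiv:1501.05221.

\bibitem[BCR81]{BCR} H. Boseck, G. Czichowski and K.-P. Rudolph, \emph{Analysis on Topological Groups -- General Lie Theory}, Teubner, 1981.

\bibitem[Gl\"o02]{Gl02} H. Gl\"ockner, \emph{Algebras whose groups of units are Lie groups}, Studia Math. 153 (2002), 147--177.

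\bibitem[Gl\"o05]{Gl05} H. Gl\"ockner, \emph{Fundamentals of direct limit Lie theory}, Compos. Math. 141 (2005), 1551--1577.

\bibitem[GN26]{GN} H. Gl\"ockner and K.-H. Neeb, \emph{Infinite-Dimensional Lie Groups}, arXiv:2602.12362.

\bibitem[Got69]{Go} M. Goto, \emph{On an arcwise connected subgroup of a Lie group}, Proc. Amer. Math. Soc. 20 (1969), 157--162.

\bibitem[Gra84]{Gr} D. Grayson, \emph{Reduction theory using semistability}, Comment. Math. Helv. 59 (1984), 600--634.

\bibitem[Ham82]{Ha} R. Hamilton, \emph{The inverse function theorem of Nash and Moser}, Bull. Amer. Math. Soc. 7 (1982), 65--222.

\bibitem[HR65]{HR} C. Hobby and J. Rice, \emph{A moment problem in $L_1$ approximation}, Proc. Amer. Math. Soc. 16 (1965), 665--670.

\bibitem[HM07]{HM} K. H. Hofmann and S. A. Morris, \emph{The Lie Theory of Connected Pro-Lie Groups}, EMS Tracts in Math. 2, 2007.

\bibitem[H\"or76]{Ho} L. H\"ormander, \emph{The boundary problems of physical geodesy}, Arch. Rational Mech. Anal. 62 (1976), 1--52.

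\bibitem[Nee06]{Ne} K.-H. Neeb, \emph{Towards a Lie theory of locally convex groups}, Jpn. J. Math. 1 (2006), 291--468.

\bibitem[Pie72]{Pi} A. Pietsch, \emph{Nuclear Locally Convex Spaces}, Springer, 1972.

\bibitem[Reu93]{Re} C. Reutenauer, \emph{Free Lie Algebras}, Oxford University Press, 1993.

\bibitem[SSST11]{SSST} T. Schick, R. Simon, S. Spie\.z and H. Toru\'nczyk, \emph{A parametrized version of the Borsuk--Ulam theorem}, Bull. London Math. Soc. 43 (2011), 1035--1047.

\bibitem[Yam50]{Ya} H. Yamabe, \emph{On an arcwise connected subgroup of a Lie group}, Osaka Math. J. 2 (1950), 13--14.

\bibitem[Zas38]{Za} H. Zassenhaus, \emph{Beweis eines Satzes \"uber diskrete Gruppen}, Abh. Math. Sem. Univ. Hamburg 12 (1938), 289--312.

\end{thebibliography}
\end{document}
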